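\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\norm[1]{\|#1\|}
\newcommand\op[1]{\|#1\|_{\mathrm{op}}}
\newcommand\tn[1]{\|#1\|_{S_1}}
\newcommand\hs[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\absconv}{absconv}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pro{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\Id{\mathrm{Id}}

\title[Cartesian roots of a convex body]{Almost maximal distances between the Cartesian roots of a convex body}
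\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the Banach--Mazur distance and the volume ratio change when convex bodies are replaced by their Cartesian powers. For every $k\geq 2$, every $\varepsilon>0$ and all large $n$, we construct centrally symmetric bodies $K,L\subset\R^n$ with
$$d(K^k,L^k)\leq C(k,\varepsilon)\qquad\text{and}\qquad d(K,L)\geq n^{1-\varepsilon}.$$
Thus squaring alone can take a pair from almost the diameter of the Banach--Mazur compactum to a bounded distance. The same holds for complex spaces. We also find real spaces at distance $n^{1-\varepsilon}$ whose complexifications are uniformly isomorphic.

For the volume ratio the loss is smaller, and we determine its exponent. We prove that $\vr(K,L)^2\leq Ck^{3/2}\sqrt{n\log n}\,\vr(K^k,L^k)$. On the other hand, $\vr(K,L)$ can exceed $n^{1/4-\varepsilon}$ while $\vr(K^k,L^k)$ stays bounded for some fixed $k=k(\varepsilon)$.
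\end{abstract}

\maketitle

\section{Introduction}

A basic task of asymptotic geometric analysis is to decide when two convex bodies are essentially different, and to understand what makes them so. For centrally symmetric bodies $K,L\subset\R^n$ two quantities are commonly used. The \emph{Banach--Mazur distance} is
$$d(K,L):=\inf\{\lambda\geq1: T(L)\subset K\subset\lambda T(L),\ T\in GL(n)\},$$
and the \emph{volume ratio} is
$$\vr(K,L):=\inf\left\{\left(\frac{|K|}{|T(L)|}\right)^{1/n}: T(L)\subset K,\ T\in GL(n)\right\}.$$
John's theorem gives $d(K,L)\leq n$. We refer to \cite{TJ,LS} for accounts of the subject.

Gluskin \cite{Gl} showed that two independent random polytopes are typically at distance at least $cn$. His argument shows that both volume ratios of the pair are of order at least $\sqrt n$. Refining this method and the work of Khrabrov \cite{Kh}, Galicer, Merzbacher and Pinasco \cite{GMP} proved the following.

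\smallskip
{\sl Every convex body $K\subset\R^n$ admits a polytope $L$ with $\vr(K,L)\geq c\sqrt n$.}
\smallskip

In the opposite direction, Giannopoulos and Hartzoulaki \cite{GH} proved that $\vr(K,L)\leq C\sqrt n\log n$ for all pairs. This was recently improved to $C\sqrt{n\log n}$ in \cite{GMP2}.

These results say how large the two quantities can be. Our subject is how stable such large values are. The simplest test is to pass to the Cartesian powers $K^k=K\times\dots\times K\subset\R^{kn}$. Clearly
$$d(K^k,L^k)\leq d(K,L)\qquad\text{and}\qquad\vr(K^k,L^k)\leq\vr(K,L).$$
Can these inequalities be reversed? In particular, \emph{does $K\times K$ determine $K$ up to a bounded distance?} Type, cotype, projection constants and all other ideal norms of the identity change by a bounded factor under squaring, so none of them can distinguish two square roots of the same body.

In infinite dimensions, Gowers \cite{Go} built a space $X$ that is isomorphic to $X^3$ but not to $X^2$, so that $X$ and $X^2$ have isomorphic squares. Dimension counting rules out this mechanism in $\R^n$, and we know of no earlier finite dimensional example. Our main theorem shows that uniqueness of roots fails almost as badly as John's theorem allows.

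\begin{theorem}\label{thm roots}
Let $k\geq2$, $0<\varepsilon\leq1$ and $n\geq2k$. There are centrally symmetric convex bodies $K_1,\dots,K_k\subset\R^n$ such that, for all $s\neq t$,
\begin{align*}
d(K_s,K_t)\geq c\,\frac{n^{1-\varepsilon}}{\log^5 n}\qquad\text{and}\qquad d(K_s^k,K_t^k)\leq e^{Ck^2/\varepsilon},
\end{align*}
where $c,C>0$ are absolute constants. If $n$ is even, the bodies are unit balls of complex norms and the isomorphisms between their powers are complex linear.
\end{theorem}

The volume ratios between these bodies are bounded (Remark~\ref{rem vr}), so the volumetric route to lower bounds described above cannot separate them.

Bourgain \cite{Bo} and Szarek \cite{Sz} showed that a complex space is not determined by the underlying real space. In \cite{Sz} the two complex structures are at distance of order $n$. Our method also gives a counterpart in the other direction: a real space is not determined by its complexification.

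\begin{theorem}\label{thm forms}
For every $0<\varepsilon\leq1$ and $n\geq2$ there are $n$-dimensional real normed spaces $X,Y$ with $d(X,Y)\geq cn^{1-\varepsilon}/\log^5n$ whose complexifications are $C(\varepsilon)$-isomorphic as complex spaces.
\end{theorem}

The proofs have three ingredients. The first is a Gluskin type construction in which every bounded operator is close to a prescribed family of matrices. Random spaces with few operators go back to Gluskin, Szarek and Mankiewicz (see \cite{MT}). The plan of prescribing an algebra and then using its $K$-theory is that of Gowers and Maurey \cite{GM}. The second ingredient is a torsion line bundle, such as the M\"obius band: every section vanishes somewhere, but a sum of $k$ copies is trivial. These two ingredients lead to a distance of about $\sqrt n$. To get close to $n$, we let analytic sections act as truncated Toeplitz matrices of polylogarithmic size. A zero of the symbol produces an exponentially small singular value, a familiar fact about pseudospectra \cite{RT}. We combine it with the near multiplicativity of the norm of these matrices.

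The volume ratio is more rigid. Only half of its exponent can be lost in a fixed power, and this much can be lost.

\begin{theorem}\label{thm vr}
\begin{enumerate}
\item For all $n\geq2$, $k\geq1$ and all centrally symmetric convex bodies $K,L\subset\R^n$,
$$\vr(K,L)^2\leq Ck^{3/2}\sqrt{n\log n}\;\vr(K^k,L^k).$$
\item Let $p\geq1$, let $k=2^p$ and let $n$ be a multiple of $\binom{2p+1}{p}$. There are centrally symmetric convex bodies $K,L\subset\R^n$ with
$$\vr(K^k,L^k)\leq Cp\qquad\text{and}\qquad\vr(K,L)\geq\frac cp\left(\frac n{\log n}\right)^{\frac p{4p+2}}.$$
\end{enumerate}
\end{theorem}

So a bounded volume ratio in some fixed power forces $\vr(K,L)\leq n^{1/4+o(1)}$, and $1/4$ is the least exponent that works for all $k$. Part (1) is a metric version of the fact that the noncommutative rank of a space of matrices is at most twice its rank \cite{Fl,FR}. Part (2) uses the exterior algebra examples with which Derksen and Makam \cite{DM} showed that this factor two is optimal.

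Two things are not achieved here. We do not know whether Theorem~\ref{thm roots} holds with distance $n^{1-o(1)}$ and a constant that depends only on $k$. We also do not improve the general upper bound for the volume ratio. The estimate behind \cite{GMP2} is an input to Theorem~\ref{thm vr}~(1), and is used nowhere else.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants. We write $a\ll b$ for $a\leq Cb$, and $a\sim b$ if $a\ll b\ll a$. Throughout,
$$\delta:=\sqrt{\frac{\log n}{n}}.$$
For $n$ below any absolute constant $n_0$ the three theorems are trivial after adjusting $c$ and $C$. We therefore assume that $n\geq n_0$ is large.

The Euclidean norm and ball are $\norm{\cdot}_2$ and $B_2^n$. For matrices, $\op{\cdot}$, $\hs{\cdot}$ and $\tn{\cdot}$ are the Euclidean operator norm, the Hilbert--Schmidt norm and the trace norm. The space with unit ball $K$ is $X_K$. The complexification of a real space $X$ carries the norm $\norm{x+iy}=\max_\phi\norm{x\cos\phi+y\sin\phi}_X$. Real operators extend to it with the same norm.

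\begin{remark}\label{rem basic}
The following facts about centrally symmetric convex bodies $K,L\subset\R^n$ are elementary.
\begin{enumerate}
\item $\vr(K,L)=(|K|/|L|)^{1/n}\big/\max\{|\det T|^{1/n}:T(L)\subset K\}$.
\item If $T=(T_{ij})$ is a $k\times k$ block matrix and $a=\max_{i,j}\norm{T_{ij}:X_L\to X_K}$, then $a\leq\norm{T:X_{L^k}\to X_{K^k}}\leq ka$.
\item $d(K,L)\ll d(K\times[-1,1],L\times[-1,1])$. Indeed, two distinct hyperplanes $H,H'$ of a normed space are both within an absolute distance of $(H\cap H')\oplus_\infty\R$.
\item If $K$ is the absolute convex hull of $\delta B_2^n$ and at most $n^6$ points of $B_2^n$, then $|K|^{1/n}\sim\delta|B_2^n|^{1/n}$. The upper bound is Urysohn's inequality, since the mean width of $K$ is $\ll\delta$ (see \cite{AGM}).
\end{enumerate}
\end{remark}

Let $\Gamma$ be an $n\times n$ matrix with independent Gaussian entries of mean zero and variance $1/n$. We need the following estimate, which is \cite[Lemma 2.2]{GMP2} and rests on \cite{BK,Le}.

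\smallskip
{\sl If $W\subset\R^n$ is an isotropic convex body of volume one, then the average of its gauge over $S^{n-1}$ is at most $C\delta$.}
\smallskip

Such a body also contains $cB_2^n$. Suppose that $K$ and $L^\circ$ are centrally symmetric and isotropic of volume one. Then Chevet's inequality and the Bourgain--Milman inequality (see \cite{AGM}) give, respectively,
\begin{align}\label{eq chevet}
\E\norm{\Gamma:X_L\to X_K}\ll\delta\qquad\text{and}\qquad(|K|/|L|)^{1/n}\ll n.
\end{align}

\section{Operators between random bodies}

All our examples are generated by letting matrices act on one fixed system of random vectors. The next proposition says that this creates essentially no other bounded operators.

\begin{proposition}\label{prop rigid}
There are unit vectors $(x_j)_{j\in I}$ in $\R^n$, where $I$ is the disjoint union of sets $I_1,\dots,I_n$ of cardinality $N=n^5$, with the following property.

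Let $E_1,\dots,E_q$ be real $n\times n$ matrices, let $M\geq\max\{1,\sum_l\op{E_l}\}$, and put $\cZ=\{\sum_lc_lE_l:c_l\in[-1,1]\}$. Let $\cA\subset\cZ$ be compact, convex and centrally symmetric. Fix $s$ and set
$$W=\conv\Big(\delta B_2^n\cup\bigcup_{j\in I_s}\cA x_j\cup\bigcup_{j\notin I_s}\cZ x_j\Big).$$
If $T$ is linear and $Tx_i\in W$ for all $i\in I_s$, then there is $A\in\cA$ with
$$\tn{T-A}\ll Mn\delta.$$
\end{proposition}

The probability is confined to one lemma. For a matrix $S$ and $i\in I$, put
$$\eta_i(S):=\max_{j\in I}\Big|\langle Sx_i,x_j\rangle-\mathbf 1_{\{i=j\}}\frac{\tr S}n\Big|.$$

\begin{lemma}\label{lem random}
Let the $x_j$ be independent and uniform on $\{\pm n^{-1/2}\}^n$. With positive probability, for every $s$ and every matrix $S$,
\begin{align}\label{eq random}
\Big\|\frac nN\sum_{i\in I_s}x_ix_i^*-\Id\Big\|_{\mathrm{op}}\leq\frac1n\qquad\text{and}\qquad\frac1N\sum_{i\in I_s}\eta_i(S)\ll\delta\op S.
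\end{align}
\end{lemma}

\begin{proof}
The first matrix in \eqref{eq random} has zero diagonal, and each of its other entries is an average of $N$ independent signs. Such an entry exceeds $n^{-2}$ in modulus with probability at most $2e^{-n/2}$. Hence the first inequality holds for all $s$ with probability at least $1-2n^3e^{-n/2}$.

Order $I$ and fix $S$ with $\op S\leq1$. Then $\eta_i(S)\leq u_i+v_i+w_i$, where
$$u_i=\max_{j<i}|\langle Sx_i,x_j\rangle|,\quad v_i=\max_{j>i}|\langle Sx_i,x_j\rangle|,\quad w_i=\Big|\langle Sx_i,x_i\rangle-\frac{\tr S}n\Big|.$$
These variables lie in $[0,2]$. Given $(x_j)_{j<i}$, the variable $u_i$ is the largest modulus of at most $n^6$ Rademacher sums of variance at most $1/n$. So its conditional expectation is $\ll\delta$. The same holds for $v_i$ given $(x_j)_{j>i}$. Also $\E w_i^2\leq2\hs S^2/n^2\leq2/n$.

Apply Azuma's inequality to $u_i+w_i$ in increasing order, and to $v_i$ in decreasing order. We get
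$$\Pro\Big\{\frac1N\sum_{i\in I_s}\eta_i(S)>C\delta\Big\}\leq2e^{-cN\delta^2}\leq2e^{-cn^4}.$$
The unit ball of the operator norm has a $\delta$-net with at most $(3/\delta)^{n^2}$ points, and $|\eta_i(S)-\eta_i(S')|\leq2\op{S-S'}$. A union bound over the net and over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop rigid}]
Fix vectors satisfying \eqref{eq random}. Since $W\subset MB_2^n$,
$$\hs T^2\leq\frac{2n}N\sum_{i\in I_s}\norm{Tx_i}_2^2\leq2nM^2,$$
so $\tn T\leq2nM$. Let $\op S\leq1$. The first inequality in \eqref{eq random} gives
\begin{align}\label{eq trace}
\tr(T^*S)\leq\frac nN\sum_{i\in I_s}\langle Tx_i,Sx_i\rangle+2M.
\end{align}
For $Z\in\cZ$ and $j\in I$ we have
$$\langle Zx_j,Sx_i\rangle\leq\mathbf 1_{\{i=j\}}\frac{\tr(Z^*S)}n+\sum_l\eta_i(E_l^*S).$$
Put $h_\cA(S)=\max_{A\in\cA}\tr(A^*S)\geq0$. If $i\in I_s$, the only matrices that act on $x_i$ in the definition of $W$ are those of $\cA$. Since $Tx_i\in W$, it follows that
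$$\langle Tx_i,Sx_i\rangle\leq\delta+\frac{h_\cA(S)}n+\sum_l\eta_i(E_l^*S).$$
Insert this in \eqref{eq trace} and use the second inequality in \eqref{eq random}. We obtain
$$\tr(T^*S)\leq h_\cA(S)+CMn\delta\qquad\text{whenever }\op S\leq1.$$
By trace duality and separation, $T$ is within $CMn\delta$ of $\cA$ in the trace norm.
\end{proof}

\section{Lower bounds for the Banach--Mazur distance}

Fix $0<\varepsilon\leq1$, and put
$$r:=e^{-4/\varepsilon},\qquad\theta:=r/2.$$
Let $\K$ be $\R$ or $\C$. In the complex case $n$ is even and $\R^n=\C^{n/2}$. Unless we say otherwise, dimensions, ranks, trace norms and distances refer to the real structure.

Let $\cH$ be the algebra of bounded holomorphic functions on the bidisc $\{|z_1|,|z_2|<1\}$ with Taylor coefficients in $\K$. We give it the supremum norm $\norm\cdot_\infty$. A family $(\cH_s)_{s\in\Z_k}$ of $\K$-linear subspaces of $\cH$ will be called \emph{admissible} if:
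\begin{itemize}
\item each $\cH_s$ is closed under bounded pointwise convergence;
\item $1\in\cH_0$ and $\cH_s\cH_t\subset\cH_{s+t}$;
\item for $s\neq0$, every $f\in\cH_s$ has a zero in the real square $[-\theta,\theta]^2$.
\end{itemize}
Theorems~\ref{thm roots} and~\ref{thm forms} both follow from the next result.

\begin{proposition}\label{prop graded}
Let $(\cH_s)_{s\in\Z_k}$ be admissible, with $k\leq n$. There are a unital homomorphism $f\mapsto\widehat f$ from $\cH$ to the $\K$-linear operators on $\R^n$, and unit balls $(K_s)_{s\in\Z_k}$ of $\K$-norms on $\R^n$, such that:
\begin{enumerate}
\item $\widehat f(K_t)\subset\norm f_\infty K_{s+t}$ for $f\in\cH_s$;
\item $d(K_s,K_t)\gg n^{1-\varepsilon}/\log^5n$ for $s\neq t$;
\item $d(K_s^q,K_t^q)\gg q^{-4}\sqrt n/\log^{5/2}n$ whenever $q(t-s)\neq0$ in $\Z_k$.
\end{enumerate}
\end{proposition}

We first define the homomorphism. Let
$$m:=\lceil\log_2n\rceil,\qquad h:=\lfloor n/(2m^2)\rfloor.$$
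Consider $V=\K[w_1,w_2]/(w_1^m,w_2^m)$, with the monomials as an orthonormal basis. Write $\R^n$ as an orthogonal sum of $h$ copies of $V$ and a remaining $\K$-subspace. On each copy of $V$, let $\widehat f$ be multiplication by the power series $f(rw_1,rw_2)$. On the remaining subspace, let it be multiplication by $f(0)$.

The properties of these matrices require two lemmas. The first says that, on a small circle, the maximum of a negative subharmonic function is close to its mean.

\begin{lemma}\label{lem subharmonic}
If $u\leq0$ is subharmonic on the unit disc and $|z|=r$, then
$$u(z)\leq\Big(1-\frac\varepsilon4\Big)\frac1{2\pi}\int_0^{2\pi}u(re^{i\phi})\,d\phi.$$
\end{lemma}

\begin{proof}
We may assume $u\not\equiv-\infty$. By the Riesz decomposition \cite{Ra},
$$-u=H+\int G(\cdot,a)\,d\mu(a),\qquad G(z,a)=\log\Big|\frac{1-\bar az}{z-a}\Big|,$$
where $H\geq0$ is harmonic and $\mu\geq0$. It suffices to show that each term is, at $z$, at least $1-\varepsilon/4$ times its mean on the circle.

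Harnack's inequality gives $H(z)\geq(1-2r)H(0)$, and $2r\leq1/\log(1/r)=\varepsilon/4$.

For the Green function, write $\max\{|a|,r\}=e^{-y}$, so that $0<y\leq\log(1/r)$. The mean of $G(\cdot,a)$ on the circle is $y$, whereas
$$G(z,a)\geq\log\frac{1+re^{-y}}{r+e^{-y}}=y-\log\frac{1+re^y}{1+re^{-y}}\geq y-2r\sinh y.$$
By convexity on $[0,\log(1/r)]$, we have $2r\sinh y\leq(1-r^2)y/\log(1/r)\leq\varepsilon y/4$.
\end{proof}

\begin{lemma}\label{lem toeplitz}
The following hold for all $f,g\in\cH$ with $\norm f_\infty,\norm g_\infty\leq1$.
\begin{enumerate}
\item $\op{\widehat f}\leq1$, and $\norm{\widehat fv}_2=\op{\widehat f}\norm v_2$ on a subspace of dimension at least $h$.
\item For each $a\in[-\theta,\theta]^2$ there is a $\K$-subspace $E_a$ of dimension at least $h$, depending only on $a$, such that $\norm{\widehat fv}_2\leq n^{-1}\norm v_2$ for $v\in E_a$ whenever $f(a)=0$.
\item $\op{\widehat f\,\widehat g}\geq\big(\op{\widehat f}\op{\widehat g}\big)^{1+\varepsilon}-n^{-1}$.
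\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the torus $\{|z_1|=|z_2|=r\}$ with its Haar probability.

(1) On $V$, the operator $\widehat f$ is a compression of a multiplication operator on the Hardy space of the bidisc. So its norm there is at most $\max_\Theta|f|$. It is also at least $|f(0)|$. Hence the norm of $\widehat f$ is attained on each of the $h$ copies of $V$, and
\begin{align}\label{eq torus}
\op{\widehat f}\leq\max_\Theta|f|\leq1.
\end{align}

(2) Put $\mu_j=a_j/r\in[-\frac12,\frac12]$ and $v_j=\sum_{l=0}^{m-1}\mu_j^lw_j^{m-1-l}$. Then $\norm{v_j}_2\geq1$ and $(w_j-\mu_j)v_j=-\mu_j^m$ in $V$. So $v=v_1v_2$ satisfies
$$\norm{(rw_j-a_j)v}_2\leq r2^{-m}\norm v_2,\qquad j=1,2.$$
If $f(a)=0$, then $f=(z_1-a_1)f_1+(z_2-a_2)f_2$ with
$$f_1=\frac{f(z_1,z_2)-f(a_1,z_2)}{z_1-a_1},\qquad f_2=\frac{f(a_1,z_2)}{z_2-a_2}.$$
The maximum principle gives $\norm{f_j}_\infty\leq3$. Thus $\norm{\widehat fv}_2\leq6r2^{-m}\norm v_2\leq n^{-1}\norm v_2$. Let $E_a$ be the $\K$-span of the $h$ copies of $v$.

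(3) We may assume $f,g\neq0$. Let $\mathsf M(f)=\exp\int_\Theta\log|f|$. Apply Lemma~\ref{lem subharmonic} to $\log|f|$ in each variable in turn. This gives
$$\log\max_\Theta|f|\leq(1-\varepsilon/4)^2\log\mathsf M(f).$$
Since $(1-\varepsilon/4)^{-2}\leq1+\varepsilon$, it follows from \eqref{eq torus} that $\mathsf M(f)\geq\op{\widehat f}^{1+\varepsilon}$. The same holds for $g$.

The squared moduli of the Taylor coefficients of $fg$ sum to at most one. Applying $\widehat{fg}$ to $1\in V$, we therefore get
$$\op{\widehat f\,\widehat g}\geq\norm{fg}_{L_2(\Theta)}-r^m\geq\mathsf M(fg)-n^{-1}=\mathsf M(f)\mathsf M(g)-n^{-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop graded}]
Index the first $k$ sets $I_s$ of Proposition~\ref{prop rigid} by $\Z_k$. The sets
$$\cA_s:=\{\widehat f:f\in\cH_s,\ \norm f_\infty\leq1\}$$
are convex and balanced, and they are compact by Montel's theorem. Define
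$$K_s:=\conv\Big(\delta B_2^n\cup\bigcup_{t\in\Z_k}\ \bigcup_{j\in I_t}\cA_{s-t}\,x_j\Big).$$
The elements of $\cA_s$ are Euclidean contractions and $\cA_s\cA_t\subset\cA_{s+t}$. This proves (1).

\smallskip
\emph{The bounded operators.} Take as $E_l$ the nonzero images of the monomials $z_1^az_2^b$, together with their multiples by $i$ if $\K=\C$. Their norms sum to at most $2(1-r)^{-2}\leq3$. By Cauchy's estimates, every $\cA_s$ lies in the corresponding set $\cZ$.

Suppose that $T$ is real linear and $T(K_s)\subset K_t$. Since $1\in\cH_0$, we have $x_j\in K_s$ for $j\in I_s$. So Proposition~\ref{prop rigid} applies with $\cA=\cA_{t-s}$. It gives
\begin{align}\label{eq approx}
f\in\cH_{t-s}\quad\text{with}\quad\norm f_\infty\leq1\quad\text{and}\quad\tn{T-\widehat f}\leq\rho h/2,
\end{align}
where $\rho:=C_1n\delta/h$ for an absolute constant $C_1\geq1$. Note that
$$n^{-1/2}\leq\rho\ll n^{-1/2}\log^{5/2}n,$$
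and $\rho\leq1$ as $n$ is large. Fewer than $h/2$ singular values of $T-\widehat f$ exceed $\rho$. Hence $T-\widehat f$ is the sum of an operator of norm at most $\rho$ and an operator of rank less than $h/2$.

\smallskip
\emph{Proof of (2).} Let $T:X_{K_s}\to X_{K_t}$ be invertible. Put $D=\norm T\norm{T^{-1}}$, and write
$$\frac T{\norm T}=\widehat f+R+F,\qquad\frac{T^{-1}}{\norm{T^{-1}}}=\widehat g+R'+F'.$$
Here $f\in\cH_{t-s}$ and $g\in\cH_{s-t}$ have norm at most one, $\op R,\op{R'}\leq\rho$, and $F,F'$ have rank less than $h/2$. Each of the products
\begin{align}\label{eq products}
(\widehat g+R')(\widehat f+R)\qquad\text{and}\qquad(\widehat f+R)(\widehat g+R')
\end{align}
differs from $\Id/D$ by an operator of rank less than $h$. So for either product, every subspace of dimension at least $h$ contains a unit vector $v$ that is mapped to $v/D$.

Let $\alpha\leq\beta$ be the two numbers $\op{\widehat f}$ and $\op{\widehat g}$ in increasing order. By admissibility $f$ has a zero $a\in[-\theta,\theta]^2$. Choose $v\in E_a$ for the first product. Lemma~\ref{lem toeplitz}~(2) gives $1/D\leq(\op{\widehat g}+\rho)(n^{-1}+\rho)$. A zero of $g$ and the second product give the same inequality with $\op{\widehat f}$. Therefore
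\begin{align}\label{eq first}
\frac1D\leq2\rho(\alpha+\rho).
\end{align}
If $\alpha\leq\rho$, then $D\geq1/(4\rho^2)$ and we are done. So assume $\alpha>\rho$, in which case $1/D\leq4\rho\alpha$.

Now choose $v$, for the first product in \eqref{eq products}, in the subspace on which $\widehat g\,\widehat f$ attains its norm. Expanding the product,
$$\op{\widehat g\,\widehat f}\leq\frac1D+\rho(\alpha+\beta)+\rho^2\leq7\rho\beta.$$
On the other hand, $\alpha\beta\geq\rho\beta\geq\rho^2\geq1/n$. So Lemma~\ref{lem toeplitz}~(3) yields
$$\op{\widehat g\,\widehat f}\geq n^{-\varepsilon}\alpha\beta-\rho\beta.$$
It follows that $\alpha\leq8n^\varepsilon\rho$, and then
$$\frac1D\leq32n^\varepsilon\rho^2\ll n^{\varepsilon-1}\log^5n.$$

\smallskip
\emph{Proof of (3).} Let $T:X_{K_s^q}\to X_{K_t^q}$ be invertible and put $D=\norm T\norm{T^{-1}}$. Apply \eqref{eq approx} to each of the $q^2$ blocks and add the trace norms. We get $T/\norm T=\widehat\Phi+R+F$. Here $\Phi$ is a $q\times q$ matrix of functions in $\cH_{t-s}$ of norm at most one, $\op R\leq q^2\rho$, and $F$ has rank less than $h/2$. Similarly $T^{-1}/\norm{T^{-1}}=\widehat\Psi+R'+F'$, and $\op{\widehat\Psi}\leq q$.

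The function $\det\Phi$ lies in $\cH_{q(t-s)}$, so it has a zero $a\in[-\theta,\theta]^2$. Take a unit vector $\xi\in\K^q$ with $\Phi(a)\xi=0$. Each coordinate of $\Phi\xi$ vanishes at $a$ and has norm at most $\sqrt q$. Hence $\widehat\Phi$ has norm at most $q/n$ on $\xi\otimes E_a$. The argument for \eqref{eq first} now gives
$$\frac1D\leq(q+q^2\rho)\Big(\frac qn+q^2\rho\Big)\leq4q^4\rho.\qedhere$$
\end{proof}

\subsection{Cartesian roots}

We use a line bundle of order $k$ over a disc whose boundary points are identified under a rotation.

\begin{proof}[Proof of Theorem~\ref{thm roots}]
By Remark~\ref{rem basic}~(3), odd dimensions follow from even ones on multiplying all the bodies by a segment. So let $n$ be even and $\K=\C$.

For $f\in\cH$ and $\zeta$ in the closed unit disc, set $f^\flat(\zeta)=f(\theta\operatorname{Re}\zeta,\theta\operatorname{Im}\zeta)$. With $\omega=e^{2\pi i/k}$, define
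$$\cH_s:=\{f\in\cH:f^\flat(\omega\zeta)=\omega^sf^\flat(\zeta)\ \text{ for }|\zeta|=1\}.$$
Only the last condition of admissibility needs proof. Suppose that $f\in\cH_s$ and that $f^\flat$ has no zero in the closed disc. Then $f^\flat=e^{2\pi i\varphi}$ with $\varphi$ continuous. On the circle, $\varphi(\omega\zeta)-\varphi(\zeta)$ takes values in $s/k+\Z$, so it is constant. Its sum over an orbit of $\omega$ is zero, so the constant is zero. Hence $s=0$ in $\Z_k$.

Let $K_s$ be the bodies of Proposition~\ref{prop graded}. They satisfy the required lower bound, and it remains to compare their powers. Put $u=(z_1+iz_2)/\theta$ and $v=(z_1-iz_2)/\theta$. As in Whitehead's lemma, consider
$$U=\begin{pmatrix}u&uv-1\\1-uv&2v-uv^2\end{pmatrix}.$$
Its determinant is identically one. On the unit circle $u^\flat=\zeta$ and $v^\flat=\zeta^{-1}$, so $U^\flat=\diag(\zeta,\zeta^{-1})$ there.

For $j<k$, let $U_j$ be the $k\times k$ matrix that acts as $U$ on the coordinates $j$ and $k$ and fixes the others. Set $\Phi=U_1\cdots U_{k-1}$. Both $\Phi$ and $\Phi^{-1}$ have polynomial entries, bounded on the bidisc by $(Cr^{-3})^k$. On the circle,
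$$\Phi^\flat(\zeta)=\diag(\zeta,\dots,\zeta,\zeta^{1-k}).$$
So all entries of $\Phi$ lie in $\cH_1$, and all entries of $\Phi^{-1}$ lie in $\cH_{-1}$.

The block operators $\widehat\Phi$ and $\widehat{\Phi^{-1}}$ are complex linear and inverse to each other. Proposition~\ref{prop graded}~(1) and Remark~\ref{rem basic}~(2) give
$$d(K_s^k,K_{s+1}^k)\leq k^2(Cr^{-3})^{2k}\leq e^{C'k/\varepsilon}.$$
Composing at most $k$ of these isomorphisms completes the proof.
\end{proof}

\begin{remark}\label{rem vr}
Let $n$ be even. The function $f=(z_1^2+z_2^2-\theta^2)/3$ belongs to every $\cH_s$ and has norm at most one. The operator $\widehat f$ is triangular with diagonal $-\theta^2/3$, and it maps each $K_s$ into each $K_t$. Hence
$$\vr(K_s,K_t)\vr(K_t,K_s)\leq9\theta^{-4}.$$
Moreover, fix $k$, $\varepsilon$ and $q$. By Proposition~\ref{prop graded}~(3), the distance $d(K_s^q,K_{s+1}^q)$ stays bounded as $n\to\infty$ if and only if $k$ divides $q$.
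\end{remark}

\subsection{Real forms of a complex space}

Here the line bundle is the M\"obius band, whose complexification is trivial.

\begin{proof}[Proof of Theorem~\ref{thm forms}]
Take $\K=\R$, $k=2$ and
$$\cH_s:=\{f\in\cH:f(\theta,0)=(-1)^sf(-\theta,0)\}.$$
This family is admissible by the intermediate value theorem. Let $X=X_{K_0}$ and $Y=X_{K_1}$ be given by Proposition~\ref{prop graded}. Their distance is as claimed.

The functions $f=\cos(\pi z_1/r)$ and $g=\sin(\pi z_1/r)$ belong to $\cH_1$, since $f$ vanishes at $z_1=\pm\theta$ and $g$ is odd. Their norms are at most $e^{\pi/r}$, and $\widehat f^{\,2}+\widehat g^{\,2}=\Id$. So $\widehat f+i\widehat g$ is a complex linear isomorphism between the complexifications of $X$ and $Y$, with inverse $\widehat f-i\widehat g$. Both maps have norm at most $2e^{\pi/r}$.
\end{proof}

\section{Bounds for the volume ratio}

\subsection{The lower bound}

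We use a space of matrices all of whose elements have a large kernel, but from which an invertible block matrix can be assembled.

Let $p\geq1$ and $b=\binom{2p+1}p$. Identify both $\Lambda^p\R^{2p+1}$ and $\Lambda^{p+1}\R^{2p+1}$ with $\R^b$ by enumerating their standard bases $(e_S)$. For $1\leq l\leq2p+1$, let $A_l$ be the $b\times b$ matrix of $\xi\mapsto e_l\wedge\xi$. Then $\op{A_l}=1$. Every nonzero linear combination of the $A_l$ is the exterior product with a nonzero vector, so it has rank
$$\binom{2p}p=\frac{p+1}{2p+1}\,b.$$

\begin{lemma}\label{lem clifford}
For $k=2^p$ there are $k\times k$ signed permutation matrices $\gamma_l$ such that $\sum_{l=1}^{2p+1}\gamma_l\otimes A_l$ is invertible.
\end{lemma}

\begin{proof}
We choose the $\gamma_l$ pairwise anticommuting. Put
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Start from the single $1\times1$ matrix $1$. To pass from $p-1$ to $p$, replace each $\gamma$ by $\gamma\otimes\tau$ and add the two matrices $\Id\otimes\sigma$ and $\Id\otimes\sigma\tau$.

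Let $\gamma_S$ be the product of the $\gamma_l$, $l\in S$, in increasing order. For $l\notin S$, the same sign appears in $\gamma_l\gamma_S=\pm\gamma_{S\cup\{l\}}$ and in $e_l\wedge e_S=\pm e_{S\cup\{l\}}$. So for $v\in\R^k$ our operator maps
$$\gamma_Sv\otimes e_S\longmapsto\sum_{l\notin S}\gamma_{S\cup\{l\}}v\otimes e_{S\cup\{l\}}.$$
It is therefore equivalent to $\Id_k\otimes J$, where $J$ sends each $p$-set to the sum of the $(p+1)$-sets containing it. Let $J'$ send each $p$-set to the sum of its $(p-1)$-subsets. Comparing entries gives $J^*J=\Id+J'^*J'$, so $J$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm vr}~(2)]
Put $E_l=A_l\otimes\Id_{n/b}$ and $\cA=\absconv\{E_1,\dots,E_{2p+1}\}$. With the vectors of Proposition~\ref{prop rigid}, define
$$L=\conv\big(\delta B_2^n\cup\{\pm x_j:j\in I_1\}\big),\qquad K=\conv\Big(\delta B_2^n\cup\bigcup_{j\in I_1}\cA x_j\Big).$$
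Since $2p+1\leq b\leq n$, Remark~\ref{rem basic}~(4) gives $|K|^{1/n}\sim|L|^{1/n}$.

Each $E_l$ maps $L$ into $K$. So $\sum_l\gamma_l\otimes E_l$ maps $L^k$ into $(2p+1)K^k$. This matrix is invertible and has integer entries, so its determinant has modulus at least one. Hence $\vr(K^k,L^k)\ll p$.

Now let $T(L)\subset K$. By Proposition~\ref{prop rigid}, $T=A+R$ with $A\in\cA$ and $\tn R\ll pn\delta$. In particular $\tn T\ll pn$. The kernel of $A$ contains a subspace $E$ of dimension $\nu=pn/(2p+1)$, and $n/3\leq\nu\leq n/2$.

The modulus of $\det T$ is at most the product of all the singular values of $T|_E=R|_E$ and of $T|_{E^\perp}$. By the arithmetic-geometric mean inequality,
$$|\det T|\leq\Big(\frac{\tn R}\nu\Big)^\nu\Big(\frac{\tn T}{n-\nu}\Big)^{n-\nu}\leq(Cp)^n\delta^\nu.$$
Remark~\ref{rem basic}~(1) gives $\vr(K,L)\gg p^{-1}\delta^{-p/(2p+1)}$, as required.
\end{proof}

\subsection{The upper bound}

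Part (1) of Theorem~\ref{thm vr} comes from a statement about convex sets of matrices.

\begin{proposition}\label{prop blocks}
Let $\cC$ be a centrally symmetric convex body of real $n\times n$ matrices with $\Pro\{\Gamma\in\cC\}\geq3/4$. If all the blocks of a $k\times k$ block matrix $T=(T_{ij})$ belong to $\cC$, then
$$|\det T|^{\frac1{kn}}\ll k^{3/2}\max_{A\in\cC}|\det A|^{\frac2n}.$$
\end{proposition}

The role of the rank is played by the logarithm of
$$\Delta(A):=\det(\Id+A^*A)^{1/2}.$$
By the Cauchy--Binet formula, $\Delta(A)$ is the Euclidean norm of the vector of all minors of $A$, including the empty one.

\begin{lemma}\label{lem det}
For every real $n\times n$ matrix $A$, with probability at least $1/2$ we have $|\det(A+\Gamma)|\geq c^n\Delta(A)$.
\end{lemma}

\begin{proof}
By orthogonal invariance, assume that $A=\diag(A_1,A_2)$ is diagonal and nonnegative, with the entries of $A_1$ at least $6$ and those of $A_2$ less than $6$. Then $\Delta(A)\leq7^n\det A_1$. Split $\Gamma$ into blocks accordingly.

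With probability at least $1-e^{-n/2}\geq3/4$ we have $\op\Gamma\leq3$. In that case
$$|\det(A_1+\Gamma_{11})|\geq2^{-n}\det A_1.$$

The Schur complement of this block has the form $B+\Gamma_{22}$, with $B$ independent of $\Gamma_{22}$. Let $q$ be its size and condition on $B$. The modulus of its determinant is the product of the distances from each row to the span of the preceding rows. Conditionally on the preceding rows, these distances are norms of shifted Gaussian vectors in dimensions $j=q,\dots,1$, with coordinates of variance $1/n$. By Anderson's inequality a shift does not increase the negative moments of the norm. Thus
$$\E|\det(B+\Gamma_{22})|^{-1/2}\leq\prod_{j=1}^qC\Big(\frac nj\Big)^{1/4}\leq(Ce^{1/4})^n.$$
By Markov's inequality, $|\det(B+\Gamma_{22})|\geq c^n$ with probability at least $3/4$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop blocks}]
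Put $\mu=\max_{A\in\cC}|\det A|^{1/n}$. Given $A\in2\cC$, some value of $\Gamma$ both lies in $\cC$ and satisfies the conclusion of Lemma~\ref{lem det}. Hence $\Delta(A)\leq(C\mu)^n$ on $2\cC$.

This bound extends to complex combinations. Let $A,B\in\cC$. The vector of minors of $A+tB$ is a polynomial in $t$ of degree at most $n$, and its norm is at most $(C\mu)^n$ on $[-1,1]$. By Bernstein's lemma, its norm at $t=i$ is at most $(1+\sqrt2)^n$ times this bound. So
\begin{align}\label{eq complex}
\Delta(A+iB)\leq(C'\mu)^n\qquad\text{for }A,B\in\cC.
\end{align}

For $z=(z_{ij})\in\C^{k\times k}$ put $Z=\sum_{i,j}z_{ij}T_{ij}$. Choose $z$ to maximize
$$\Psi(z)=\log\det(\Id+Z^*Z)-nk^2\norm z_2^2.$$
The maximum exists because the first term grows logarithmically. The radial derivative vanishes there, so
$$nk^2\norm z_2^2=\tr\big(Z^*Z(\Id+Z^*Z)^{-1}\big)\leq n.$$
Hence $\sum|z_{ij}|\leq k\norm z_2\leq1$. The real and imaginary parts of $Z$ thus lie in $\cC$, and \eqref{eq complex} applies to $Z$.

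Let $P=(\Id+ZZ^*)^{1/2}$ and $Q=(\Id+Z^*Z)^{1/2}$. Then $\det P=\det Q=\Delta(Z)$ and $P^{-2}=\Id-ZQ^{-2}Z^*$. At the maximum,
\begin{align*}
0\geq\frac{\partial^2\Psi}{\partial z_{ij}\,\partial\bar z_{ij}}&=\tr(Q^{-2}T_{ij}^*T_{ij})-\tr(Q^{-2}T_{ij}^*ZQ^{-2}Z^*T_{ij})-nk^2\\
&=\hs{P^{-1}T_{ij}Q^{-1}}^2-nk^2.
\end{align*}
So the $kn\times kn$ matrix $\widetilde T=(P^{-1}T_{ij}Q^{-1})$ satisfies $\hs{\widetilde T}^2\leq nk^4$. By the arithmetic-geometric mean inequality, $|\det\widetilde T|^{1/(kn)}\leq k^{3/2}$. Finally,
$$|\det T|^{\frac1{kn}}=\Delta(Z)^{\frac2n}\,|\det\widetilde T|^{\frac1{kn}}\ll k^{3/2}\mu^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm vr}~(1)]
Both sides are unchanged by separate linear transformations of $K$ and $L$. So we may assume that $K$ and $L^\circ$ are isotropic of volume one. Put
$$v=(|K|/|L|)^{1/n},\qquad\lambda=4\,\E\norm{\Gamma:X_L\to X_K}.$$
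By \eqref{eq chevet}, $v\lambda\ll\sqrt{n\log n}$.

The set $\cC=\{A:A(L)\subset\lambda K\}$ contains $\Gamma$ with probability at least $3/4$. With $\mu=\max_{A\in\cC}|\det A|^{1/n}$, we have $\vr(K,L)=v\lambda/\mu$.

If $T(L^k)\subset K^k$, then every block of $\lambda T$ belongs to $\cC$. Proposition~\ref{prop blocks} and Remark~\ref{rem basic}~(1) give
$$\vr(K^k,L^k)\gg\frac{v\lambda}{k^{3/2}\mu^2}=\frac{\vr(K,L)^2}{k^{3/2}\,v\lambda}\gg\frac{\vr(K,L)^2}{k^{3/2}\sqrt{n\log n}}.\qedhere$$
\end{proof}

\end{document}
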